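\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Baranov--Rowley Theorem]{A Short Proof of the Baranov--Rowley Theorem on Inner Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Baranov and Rowley that, among
simple locally finite Lie algebras over an algebraically closed field of
characteristic 0, the diagonal ones are exactly those with a proper non-zero
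inner ideal. Only the density theorem and textbook facts on finite
dimensional Lie algebras are used. The characterization of the same algebras
by ad-nilpotent elements is obtained along the way.
\end{abstract}
\maketitle

\section{Introduction}

A subspace $I$ of a Lie algebra $L$ is called an \emph{inner ideal} if
$[I,[I,L]]\subseteq I$. The general theory of these subspaces, including
their relation to ad-nilpotent elements, was developed by Benkart
\cite{Be1,Be2}. Here $x\in L$ is \emph{ad-nilpotent} if $(\ad x)^mL=0$ for
some $m$.

We work over an algebraically closed field $F$ of characteristic zero. A Lie
algebra is \emph{locally finite} if each of its finite subsets lies in a
finite dimensional subalgebra. As in \cite{BR}, this term is reserved for
infinite dimensional algebras. Baranov \cite{Ba1,Ba2} singled out the class
of \emph{diagonal} simple locally finite Lie algebras (see Definition
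\ref{diagonal}), and Bahturin, Baranov and Zalesski \cite{BBZ} described them
in terms of involution simple associative algebras. Our purpose is to give a
short proof of the following theorem.

\begin{thm}\label{main}
For a simple locally finite Lie algebra $L$ over $F$ the following are
equivalent.

(1) $L$ is diagonal.

(2) $L$ has a proper non-zero inner ideal.

(3) $L$ has a non-zero ad-nilpotent element.
\end{thm}

The equivalence of (1) and (2) is the main theorem of Baranov and Rowley
\cite[Theorem 1.1]{BR}. They derive (2) from (1) by means of the structure
theorem of \cite{BBZ}. Their proof of the converse combines conical local
systems and diagonal embeddings \cite{Ba2,BBZ}, branching estimates for the
weight function $\delta$ of \cite{Ba1}, and Benkart's results on inner ideals
of the classical Lie algebras. Later Hennig \cite[Theorem 1]{He} used Jordan
algebras and finite gradings to show that (3) holds exactly when $L$ is the
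derived algebra of a simple locally finite associative algebra, or of the
skew elements of such an algebra with involution. Together with \cite{BBZ},
this yields the equivalence of (1) and (3). Thus it is the proof of Theorem
\ref{main}, and not its statement, that is new. This proof uses none of the
results just mentioned.

In Section \ref{sec:prelim} we obtain all the local systems we need from the
density theorem, and deduce (3) from (2) by a computation with the Killing
form. The other two implications are proved in Section \ref{sec:nondiag}. The
idea of detecting non-diagonal embeddings by the growth of a numerical
invariant of modules is taken from \cite{Ba1,BR}. The main simplification
lies in the choice of the invariant: we use the nilpotency degree of one
fixed element on the \emph{third exterior power} of a module. It is defined
without reference to Levi subalgebras, and its growth is checked by writing
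down three weights (Lemma \ref{key}). Once it has reached its maximum, all
further embeddings in the local system are diagonal.

\section{Preliminaries}\label{sec:prelim}

Modules over finite dimensional Lie algebras are taken to be finite
dimensional. Let $K$ be a finite dimensional Lie algebra which is
\emph{perfect}, that is, $[K,K]=K$. The solvable radical $\Rad K$ then acts
as zero on all simple $K$-modules, so these are just the simple modules of
$K/\Rad K=Q_1\oplus\dots\oplus Q_r$. We call the simple ideals $Q_i$ the
\emph{components} of $K$. The first fundamental module $V_i$ of $Q_i$,
regarded as a $K$-module, is called \emph{natural}, and its dual is called
\emph{co-natural}. For classical $Q_i$ we have $Q_i=\mathfrak{sl}(V_i)$,
$\mathfrak{so}(V_i)$ or $\mathfrak{sp}(V_i)$. The restriction of a module $U$
to a subalgebra $K$ is written $U\downarrow K$.

A \emph{local system} of a locally finite Lie algebra $L$ is a family of
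finite dimensional subalgebras such that every finite subset of $L$ lies in
one of them.

\begin{defn}\label{diagonal}
A local system is \emph{diagonal} if its members are perfect with classical
components and, for any two members $K\subseteq K'$ and any natural
$K'$-module $V'$, every composition factor of $V'\downarrow K$ is trivial,
natural or co-natural. A simple locally finite Lie algebra admitting such a
system is called \emph{diagonal}.
\end{defn}

Besides Levi's theorem and the list of simple Lie algebras with their
fundamental weights, we use the following standard facts; see
\cite{Hu,Ja1} for (F1)--(F3) and \cite{Ja2} for (F4).

\begin{enumerate}
\item[(F1)] In a finite dimensional Lie algebra, the kernel of the Killing
form is a solvable ideal and the radical is stable under all derivations.
Derivations of a semisimple Lie algebra are inner.

\item[(F2)] A non-zero ad-nilpotent element $x$ of a semisimple Lie algebra
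belongs to an $\mathfrak{sl}_2$-triple $(x,h,y)$. On any non-zero module for
such a triple, $h$ is diagonalizable with integer eigenvalues, $i$ and $-i$
have the same multiplicity, and the largest eigenvalue is the least $k\ge0$
such that $x^{k+1}$ acts as zero.

\item[(F3)] Let $V(\lambda)$ be the simple module of highest weight $\lambda$
for a semisimple Lie algebra. An integral weight occurs in $V(\lambda)$ if
and only if all its Weyl conjugates are $\le\lambda$ in the dominance order
\cite[Proposition 21.3]{Hu}. Hence, if all weights of some module are
$\le\lambda$, then they all occur in $V(\lambda)$.

\item[(F4)] (Density theorem.) Let $M$ be a simple module, of any dimension,
over an associative $F$-algebra $A$, with $\End_AM=F$. Then every linear map
from a finite dimensional subspace of $M$ to $M$ is induced by an element
of $A$.
\end{enumerate}

From now on $L$ is a simple locally finite Lie algebra over $F$.

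\begin{defn}
For a finite dimensional subspace $H$ of $L$, let $\KK(H)$ be the set of all
perfect finite dimensional subalgebras $K$ of $L$ such that $H\subseteq K$
and $H\cap M=0$ for every proper ideal $M$ of $K$.
\end{defn}

Note that $\KK(H')\subseteq\KK(H)$ whenever $H\subseteq H'$. Also, a solvable
ideal of $K\in\KK(H)$ is proper or zero, so it meets $H$ trivially.

The next lemma is the analogue of the existence of Kegel covers in simple
locally finite groups. It is essentially known, see \cite{BS},
\cite[Corollary 3.4]{Ba2} and \cite[Section 2]{BR}. We give a direct proof,
whose first step is similar to an argument on centroids in
\cite[Section 2.2]{He}.

\begin{lem}\label{local}
For every finite dimensional subspace $H$ of $L$, the set $\KK(H)$ is a local
system of $L$.
\end{lem}

\begin{proof}
Enlarging $H$ shrinks $\KK(H)$. So it suffices to show that $\KK(H)$ is never
empty, and we may assume that $H\cap[H,H]\ne0$.

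Let $A\subseteq\End L$ be the associative algebra generated by $\ad L$. Then
$L$ is a simple $A$-module. Let $t\in\End_AL$ and $0\ne v\in L$. We have
$tv=uv$ for some $u\in A$, and hence $t^nv=u^nv$ for all $n$. These vectors
lie in the finite dimensional subalgebra generated by $v$ and the elements of
$L$ occurring in an expression for $u$. Thus $t$ has an eigenvector. As its
eigenspaces are submodules, $t$ is a scalar.

By (F4), every element of $\End H$ is induced by an element of $A$. Applying
this to a basis of $\End H$, we find a finite dimensional subalgebra
$P\supseteq H$ such that all of $\End H$ is induced by the associative
algebra generated by $\ad P$. Consequently, an ideal of $P$ which contains a
non-zero element of $H$ contains $H$. Let $K$ be the ideal of $P$ generated
by $H$. Then
\begin{equation}\label{eq:min}
H\cap M=0\quad\text{for every ideal $M$ of $P$ with $M\subsetneq K$.}
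\end{equation}
The ideal $[K,K]$ of $P$ contains $H\cap[H,H]\neq0$, so $K$ is perfect. Let
$M$ be a maximal ideal of $K$. Then $K/M$ is simple, so $M\supseteq\Rad K$.
By (F1), every derivation of $K$ induces an inner derivation of $K/\Rad K$,
and therefore preserves $M$. Hence $M$ is an ideal of $P$, and $H\cap M=0$ by
(\ref{eq:min}). Thus $K\in\KK(H)$.
\end{proof}

We turn to inner ideals. The first half of the next proof is a variation on
the observation, used in \cite[Section 2]{BR}, that an inner ideal with
$[I,[I,I]]=I$ is an ideal.

\begin{lem}\label{nil}
Let $I$ be a proper inner ideal of $L$. Then $[I,[I,I]]=0$. In particular,
$(\ad x)^4L=0$ for all $x\in I$.
\end{lem}

\begin{proof}
Put $I_0=L$ and $I_{k+1}=[I,I_k]$. This is a descending chain of subspaces.
Since $I_2\subseteq I$, each element of $I_{k+1}$, $k\ge1$, is a sum of
commutators of length $k$ in elements of $I$. The adjoint operator of such a
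commutator is a linear combination of products of $k$ operators from $\ad I$.
Hence $[I_{k+1},L]\subseteq I_k$. It follows that $\bigcap_kI_k$ is an ideal
of $L$. It lies in $I$, so it is zero.

Let $a,b,c\in I$ and $z=[a,[b,c]]$. Let $H$ be the span of $a,b,c,z$, take
$K\in\KK(H)$, and let $\kappa$ be the Killing form of $K$. As $K$ is finite
dimensional, $K\cap I_k=0$ for large $k$. So for $u,v\in I\cap K$ the
operator $\ad u\,\ad v$ is nilpotent on $K$, and $\kappa(u,v)=0$. Therefore
\[
\kappa(z,y)=\kappa(c,[b,[a,y]])=0\quad\text{for all }y\in K,
\]
because $[b,[a,y]]\in I\cap K$. By (F1), the element $z\in H$ lies in a
solvable ideal of $K$, so $z=0$. Finally,
$(\ad x)^4L\subseteq[x,[x,I]]=0$ for $x\in I$.
\end{proof}

\section{Diagonal and non-diagonal Lie algebras}\label{sec:nondiag}

In this section we complete the proof of Theorem \ref{main}. We begin with
the existence of inner ideals in the diagonal case. It rests on the well
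known observation that the top term of a finite $\mathbb Z$-grading with
symmetric support is an inner ideal.

\begin{prop}\label{exist}
If $L$ is diagonal, then it contains a proper non-zero inner ideal.
\end{prop}

\begin{proof}
Let $\mathfrak L$ be a diagonal local system of $L$ and let
$0\ne K_0\in\mathfrak L$. By Levi's theorem $K_0$ contains an
$\mathfrak{sl}_2$-triple $(e,h,f)$. Since $L$ is a union of finite
dimensional modules for this triple, $L=\bigoplus_{i\in\mathbb Z}L_i$, where
$L_i$ is the $i$-eigenspace of $\ad h$.

Choose $c$ so that the eigenvalues of $h$ on the natural $K_0$-modules lie in
$[-c,c]$. By diagonality, the same bound holds on the natural modules
$V_1,\dots,V_r$ of any $K\in\mathfrak L$ containing $K_0$. The $K$-module
$K/\Rad K$ embeds in $\bigoplus_j\End V_j$, so the eigenvalues of $h$ on it
lie in $[-2c,2c]$.

Let $0\ne z\in L_i$. Take $P\in\KK(Fz)$ and then $K\in\mathfrak L$ containing
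$P$ and $K_0$. The solvable ideal $P\cap\Rad K$ of $P$ does not contain $z$.
So $z$ has non-zero image in $K/\Rad K$, whence $|i|\le2c$.

Thus there is a largest $n$ with $L_n\ne0$. We have $n\ge2$, and $L_i=0$ for
$i<-n$ by (F2). Now $[L_n,[L_n,L_i]]\subseteq L_{2n+i}$, which is $L_n$ for
$i=-n$ and is zero for $i>-n$. Hence $L_n$ is a non-zero inner ideal. It is
proper because $h\notin L_n$.
\end{proof}

We now introduce the invariant which takes the place of the function $\delta$
of \cite{Ba1}. Suppose that a fixed element $x$ of a Lie algebra acts
nilpotently on a finite dimensional module $U$. It acts on $\Lambda^3U$ by
the Leibniz rule, and we put
\[
d(U)=\min\{k\ge0\mid x^{k+1}\Lambda^3U=0\}.
\]
This number depends only on the operator $x$ on $U$. Exterior powers preserve
injections and surjections, so
\begin{equation}\label{eq:mono}
d(W)\le d(U)\quad\text{for every subquotient $W$ of the $Fx$-module $U$.}
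\end{equation}

\begin{lem}\label{key}
Let $K$ be a perfect finite dimensional Lie algebra. Let $x\in K$ lie in no
proper ideal of $K$ and satisfy $(\ad x)^mK=0$. Let $Q$ be a component of $K$
of rank at least $9$, with natural module $V$. Then $x$ acts nilpotently on
all simple $K$-modules and the following hold.

(1) $d(V)<3m$.

(2) If $W$ is a simple $K$-module with $QW\ne0$, then $d(W)\ge d(V)$.
Equality is possible only if $W\cong V$ or $W\cong V^*$.
\end{lem}

\begin{proof}
Passing to $K/\Rad K$, we may assume that $K$ is semisimple. Include $x$ in
an $\mathfrak{sl}_2$-triple $(x,h,y)$. By (F2), $x$ is nilpotent on every
$K$-module $U$, and if $\dim U\ge3$ then \emph{$d(U)$ is the sum of the three
largest eigenvalues of $h$ on $U$}, counted with multiplicity.

Choose a Cartan subalgebra containing $h$ and a system of positive roots
which are all non-negative on $h$. For a dominant integral weight $\mu$, the
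largest eigenvalue of $h$ on $V(\mu)$ is $\mu(h)$. If $\mu\ne0$, the
annihilator of $V(\mu)$ is a proper ideal, so it does not contain $x$. Hence
\begin{equation}\label{eq:pos}
\mu(h)>0\quad\text{for every dominant integral weight }\mu\ne0.
\end{equation}

The algebra $Q$ is classical, $N=\dim V\ge10$, and $V$ has $N$ distinct
weights $\eps_1,\dots,\eps_N$. Number them so that
$\eps_1(h)\ge\dots\ge\eps_N(h)$ and, if $Q$ is orthogonal, so that
$\eps_{N+1-i}=-\eps_i$. Put $s_k=\eps_1(h)+\dots+\eps_k(h)$, so that
$d(V)=s_3$. In all types $\eps_{N+1-i}(h)=-\eps_i(h)$ by (F2). Therefore
$s_k=s_{N-k}$, and $s_k$ is non-decreasing for $k\le N/2$. With
(\ref{eq:pos}) this gives
\begin{equation}\label{eq:s}
s_N=0,\qquad s_k\ge s_1>0\ \ (1\le k\le N-1),\qquad
s_k\ge s_3\ \ (3\le k\le N-3).
\end{equation}

(1) One of $\eps_1-\eps_N$, $\eps_1+\eps_2$, $2\eps_1$ is a root of $Q$, and
each of them is at least $s_1$ on $h$. By (F2), applied to the adjoint
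module, $s_1<m$. So $d(V)\le3s_1<3m$.

(2) Since $QW\ne0$, we have $W=V(\mu+\omega)$, where $\omega$ is a
fundamental weight of $Q$ and $\mu$ is a dominant integral weight of $K$. The
weight $\omega$ is the greatest weight, in the dominance order, of a
$Q$-module $E$ which is either $\Lambda^kV$ with $1\le k\le N-1$, or a spin
or half-spin module. We choose three distinct weights $\nu_1,\nu_2,\nu_3$ of
$E$ and estimate $\sigma=(\nu_1+\nu_2+\nu_3)(h)$.

(a) Let $E=\Lambda^kV$ with $k=1$ or $k=N-1$, that is, $E\cong V$ or
$E\cong V^*$. Take $\eps_1,\eps_2,\eps_3$ or
$-\eps_N,-\eps_{N-1},-\eps_{N-2}$, respectively. Then $\sigma=s_3$.

(b) Let $E=\Lambda^kV$ with $2\le k\le N-2$. Take
$\eps_1+\dots+\eps_{k-1}+\eps_j$ for $j=k,k+1,k+2$. Then
$\sigma=2s_{k-1}+s_{k+2}$. By (\ref{eq:s}), $\sigma>s_{k+2}\ge s_3$ if
$k\le3$, and $\sigma\ge2s_3>s_3$ if $k\ge4$.

(c) Let $E$ be a spin or half-spin module, and let $n$ be the rank of $Q$.
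The weights of $E$ are $\frac12(\pm\eps_1\pm\dots\pm\eps_n)$, where in the
half-spin case the number of minus signs has a prescribed parity. At least
$2^{n-4}>3$ of them begin with three plus signs, and the average of all those
which do is $\frac12(\eps_1+\eps_2+\eps_3)$. Among these take three with the
largest values on $h$. Then $\sigma\ge\frac32s_3>s_3$.

All weights of $V(\mu)\otimes E$ are $\le\mu+\omega$. So by (F3) the three
distinct weights $\mu+\nu_i$ occur in $W$, and
\[
d(W)\ge3\mu(h)+\sigma\ge s_3=d(V).
\]
If $d(W)=d(V)$, then $\mu=0$ by (\ref{eq:pos}) and we are in case (a). Hence
$W\cong V$ or $W\cong V^*$.
\end{proof}

\begin{rem}
A lower exterior power would not do. If $x$ is a long root vector of
$K=\mathfrak{so}(V)$, the three largest eigenvalues of $h$ are $1,1,0$ on $V$
and $1,1,1$ on a spin or half-spin module.
\end{rem}

\begin{prop}\label{diag}
If $L$ contains a non-zero ad-nilpotent element, then $L$ is diagonal.
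\end{prop}

\begin{proof}
Let $x\ne0$ satisfy $(\ad x)^mL=0$. Fix a finite dimensional subspace $H$ of
$L$ with $x\in H$ and $\dim H>248$. If $K\in\KK(H)$, then $x$ lies in no
proper ideal of $K$, and $H$ maps injectively to every component of $K$. A
simple Lie algebra of rank at most $8$ has dimension at most $248$. So all
components of $K$ are classical of rank at least $9$, and Lemma \ref{key}
applies to each of them.

By Lemma \ref{key}(1), the integers $d(V)$, where $V$ runs over the natural
modules of all members of $\KK(H)$, have a maximum $D$. Suppose it is
attained on the natural module $V_0$ of a component $Q_0$ of $K_0\in\KK(H)$.
By Lemma \ref{local}, the subset $\KK(K_0)$ of $\KK(H)$ is a local system of
$L$. We show that it is diagonal.

First, $d(V)=D$ for every natural module $V$ of every $K\in\KK(K_0)$. Indeed,
the annihilator of $V$ is a proper ideal of $K$, so $K_0$ acts faithfully on
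$V$. The elements of $K_0$ which annihilate all composition factors of
$V\downarrow K_0$ act by strictly triangular matrices in a suitable basis,
and so form a solvable ideal. Hence $Q_0W\ne0$ for some composition factor
$W$. By (\ref{eq:mono}) and Lemma \ref{key}(2),
\[
D\ge d(V)\ge d(W)\ge d(V_0)=D.
\]

Now let $K\subseteq K'$ be members of $\KK(K_0)$, let $V'$ be a natural
$K'$-module, and let $W$ be a non-trivial composition factor of
$V'\downarrow K$. Choose a component $Q$ of $K$ with $QW\ne0$, and let $V$ be
its natural module. In the same way,
\[
D=d(V')\ge d(W)\ge d(V)=D.
\]
So equality holds in Lemma \ref{key}(2), and $W$ is natural or co-natural.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} gives (1)$\Rightarrow$(2), Lemma \ref{nil} gives
(2)$\Rightarrow$(3), and Proposition \ref{diag} gives (3)$\Rightarrow$(1).
\end{proof}

\begin{thebibliography}{99}

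\bibitem{BBZ} Yu.~A. Bahturin, A.~A. Baranov and A.~E. Zalesski, Simple Lie
subalgebras of locally finite associative algebras, \emph{J. Algebra}
\textbf{281} (2004), 225--246.

\bibitem{BS} Yu.~A. Bahturin and H. Strade, Locally finite-dimensional simple
Lie algebras, \emph{Russian Acad. Sci. Sb. Math.} \textbf{81} (1995),
137--161.

\bibitem{Ba1} A.~A. Baranov, Diagonal locally finite Lie algebras and a
version of Ado's theorem, \emph{J. Algebra} \textbf{199} (1998), 1--39.

\bibitem{Ba2} A.~A. Baranov, Simple diagonal locally finite Lie algebras,
\emph{Proc. London Math. Soc.} \textbf{77} (1998), 362--386.

\bibitem{BR} A.~A. Baranov and J. Rowley, Inner ideals of simple locally
finite Lie algebras, \emph{J. Algebra} \textbf{379} (2013), 11--30;
arXiv:1208.1972.

\bibitem{Be1} G. Benkart, The Lie inner ideal structure of associative rings,
\emph{J. Algebra} \textbf{43} (1976), 561--584.

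\bibitem{Be2} G. Benkart, On inner ideals and ad-nilpotent elements of Lie
algebras, \emph{Trans. Amer. Math. Soc.} \textbf{232} (1977), 61--81.

\bibitem{He} J. Hennig, Simple, locally finite dimensional Lie algebras in
positive characteristic, \emph{J. Algebra} \textbf{413} (2014), 270--288;
arXiv:1311.5299.

\bibitem{Hu} J.~E. Humphreys, \emph{Introduction to Lie Algebras and
Representation Theory}, Springer, New York, 1972.

\bibitem{Ja1} N. Jacobson, \emph{Lie Algebras}, Interscience, New York, 1962.

\bibitem{Ja2} N. Jacobson, \emph{Structure of Rings}, Amer. Math. Soc.
Colloq. Publ. \textbf{37}, Providence, RI, 1956.

\end{thebibliography}

\end{document}
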